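\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}_{2}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Nodal curves from linear equations]{Recovering nodal curves from Dirichlet to Neumann data by linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the uniqueness and reconstruction theorems of Henkin and Michel for compact surfaces and for bordered nodal curves. In both cases, the equation of a plane model of the unknown curve comes from the solution of least degree of a linear system built from the measurements.
\end{abstract}
\maketitle
\tableofcontents

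\section{Introduction}

The euclidean metric makes any smooth oriented surface $Z$ of $\mathbb{R}^{3}$, compact or bordered, into a Riemann surface. When the conductivity of $Z$ is constant, a stationary electrical potential $U$ is harmonic away from the charges. Near a point carrying the charge $c$, the function $U-2c\ln|z|$ is harmonic, $z$ being a holomorphic coordinate centered at this point. In this paper, a \emph{potential} is such a function, real or complex, with finitely many charges. Thus $\partial U$ is a meromorphic form with simple poles, whose residues are the charges. The direct problem, which goes back to Riemann and Klein, is to find $U$ from its charges and boundary values. The inverse problem is to find $Z$ from measurements of potentials.

Lassas and Uhlmann \cite{LU} and Belishev \cite{Be} showed that the full Dirichlet to Neumann operator determines a bordered Riemann surface. Henkin and Michel \cite{HM07} proposed to use only three potentials, through the holomorphic map
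\[
F=(\partial U_{0}:\partial U_{1}:\partial U_{2}):Z\longrightarrow\CP .
\]
In \cite{HM12} they treated compact surfaces, charged surfaces and nodal curves, assuming that $F$ is injective outside a finite set. They later proved that this assumption is generic \cite{HM15}. Our aim is an elementary and self-contained proof of the inverse theorems of \cite{HM12}, which we quote with the numbering of the arXiv version of November 2012. We begin with the compact case.

\begin{theorem}\label{T/compact}
Let $Z$ be a compact connected oriented surface of $\mathbb{R}^{3}$ and $S$ a non empty open subset of $Z$. Let $U_{0},U_{1},U_{2}$ be potentials on $Z$ such that $F$ is injective outside a finite set. Then some non zero homogeneous polynomial $P$ satisfies
\[
P(\partial U_{0},\partial U_{1},\partial U_{2})=0\quad\text{on }S,
\]
and if $P$ has the least possible degree, $Z$ is the normalization of the curve $\{P=0\}$.

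Suppose that $(Z',U')$ satisfies the same hypotheses, that $Z'$ contains the oriented surface $S$, and that $U_{\ell}'=U_{\ell}$ on $S$ for $\ell=0,1,2$. Then there is an isomorphism $\varphi:Z\to Z'$ which is the identity on $S$ and satisfies $\varphi^{\ast}\partial U_{\ell}'=\partial U_{\ell}$.
\end{theorem}

\noindent\textbf{Remarks. 1.} Three dipoles placed in $S$ give \cite[th.~1]{HM12}. Dipoles perturbed by further charges give \cite[th.~3]{HM12}.

\textbf{2.} If the $\partial U_{\ell}$ have no common zero and $N$ points are charged, the genus of $Z$ is $1+\frac12(\deg P-N)$. A formula for the genus is asked for in the first remark following \cite[th.~3]{HM12}.\smallskip

When $Z$ has a boundary $\gamma$, a \emph{Dirichlet-Neumann datum} consists of the oriented curve $\gamma$ and the restrictions to $\gamma$ of three potentials $U_{\ell}$ and of the forms $\partial U_{\ell}$. It is required that $F$ embed $\gamma$ and be injective outside a finite subset of $Z$; see section~\ref{S/data}. The next result is \cite[th.~4]{HM12}.

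\begin{theorem}\label{T/bordered}
Let $Z$ be a bordered oriented surface of $\mathbb{R}^{3}$ carrying charges $\pm c_{j}$ at distinct points $a_{j}^{\pm}$, $1\leqslant j\leqslant\nu$, where the $|c_{j}|$ are non zero and distinct. Then $Z$, the points and the charges can be explicitly reconstructed from a Dirichlet-Neumann datum.

If another such surface $Z'$, with charges $\pm c_{j}'$ at points $a_{j}'^{\pm}$, $1\leqslant j\leqslant\nu'$, has the same datum, then $\nu=\nu'$ and there is an isomorphism $\varphi:\overline{Z}\to\overline{Z'}$ which is the identity on $\gamma$. After relabeling the charged points of $Z'$, $\varphi(a_{j}^{\pm})=a_{j}'^{\pm}$ and $c_{j}=c_{j}'$.
\end{theorem}

Behind this statement are theorems~\ref{T/unique} and~\ref{T/recon} on nodal curves, which correspond to \cite[th.~8 and~9]{HM12}.

In \cite{HM12}, the compact case is reduced to the bordered one, and the latter to the results and proofs of \cite{HM07}. Uniqueness rests there on the study of the image of $F$ as an integration current with prescribed boundary. Reconstruction is a separate step and leads to a nonlinear system, because the Cauchy integrals of the datum give the power sums of the fibers of the image only up to unknown polynomials. Such systems, and the related decompositions into shock waves, were studied by Dolbeault and Henkin \cite{DH}, Harvey and Lawson \cite{HL04}, Walker \cite{Wa1}, Agaltsov and Henkin \cite{AH} and Michel \cite{Mi}. The last paper also proves uniqueness for smooth surfaces under weaker hypotheses, which we do not consider.

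Here one argument gives both uniqueness and reconstruction. After exponentiation, all the unknown polynomials merge into a single factor, which satisfies \emph{linear} equations. A short division lemma shows that this factor is their solution of least degree, and the same lemma recovers the charges. We use no currents and no result of \cite{HM07,HM12}.

The ingredients are classical. The Cauchy moments come from Wermer \cite{We}. Their exponential, together with a rationality test by Hankel determinants going back to Kronecker, is a tool of the theory of holomorphic chains \cite{HS,HL75}. The polynomial corrections appear in \cite{DH,HL04,HM07}, and Walker \cite{Wa2} uses rationality of a generating function of the moments modulo such corrections. Lemma~\ref{L/lift} is the universal property of normalization, adapted to a boundary. What we add is the selection by least degree and the short proof that results.

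Section~2 defines nodal curves and shows that a surface is determined by its image in $\CP$. Section~3 computes this image. Theorem~\ref{T/compact} is proved in section~\ref{S/compact} and theorem~\ref{T/bordered} at the end of the paper. The characterization of data \cite[section~4]{HM12} is a different question and is not treated.

\section{Nodal curves and plane models}

\subsection{Nodal curves and their potentials}

We use the notions of \cite{HM12}, read on the normalization. Let $\overline{Z}=Z\cup\gamma$ be a compact Riemann surface with interior $Z$ and smooth oriented boundary $\gamma$. We say that $Z$ is \emph{bordered} if every component of $\overline{Z}$ meets $\gamma$; connectedness is not assumed. Isomorphisms are diffeomorphisms up to the boundary, holomorphic inside.

A \emph{bordered nodal curve} $X$ is obtained from a bordered $Z$ by collapsing finitely many disjoint finite subsets of $Z$, each with at least two points. We call these subsets the \emph{nodes} and denote their union by $\Sigma$. An isomorphism $\overline{Z}\to\overline{Z'}$ is a \emph{rough isomorphism} from $X$ to $X'$ if it maps $\Sigma$ onto $\Sigma'$. It is an \emph{isomorphism of nodal curves} if, in addition, it maps each node onto a node.

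An \emph{admissible family} is a function $c:\Sigma\to\C$ whose sum over each node is zero. It is \emph{generic} if the only subsets of $\Sigma$ over which its sum is zero are the unions of nodes. In particular, a generic family vanishes nowhere. For $u\in C^{\infty}(\gamma)$, let $\widetilde{u}^{c}$ be the potential with boundary values $u$ and charges $c$. It is the harmonic extension of $u$ plus a linear combination of Green functions, and it is smooth near $\gamma$.

\subsection{Lifting to a plane model}

Here $\gamma$ may be empty. A \emph{plane model} of $Z$ is a continuous map $F:\overline{Z}\to\CP$ which is holomorphic on $Z$, injective on $Z\setminus A$ for some finite set $A$, and restricts to a smooth embedding of $\gamma$. We write $Y=F(\overline{Z})$.

Besides elementary function theory, we use two classical facts. First, an irreducible algebraic curve of $\CP$ is the image of a plane model of a compact connected Riemann surface without boundary \cite[ch.~II]{Gr}. Second, a harmonic function which is continuous up to a smooth boundary arc and has smooth values on it is smooth up to this arc \cite[ch.~6]{GT}.

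Thus $F$ is smooth up to $\gamma$. At $t\in\gamma$, some affine coordinate $h$ of $F$ has a non zero derivative along $\gamma$. The differential of $h$ at $t$ is $\C$-linear by continuity, hence invertible. Therefore:
\begin{itemize}
\item[$(\ast)$] $h$ is a diffeomorphism from a neighborhood $V_{t}$ of $t$ in $\overline{Z}$ onto a subset of $\C$ which has $h(t)$ on its boundary.
\end{itemize}

\begin{lemma}[Lifting]\label{L/lift}
Let $F$ be a plane model of $Z$. Let $W$ be a Riemann surface and $G:W\to\CP$ a holomorphic map, constant on no component, with $G(W)\subset Y$. Then $G=F\circ\varphi$ for a unique holomorphic map $\varphi:W\to Z$.
\end{lemma}

\begin{proof}
Two lifts agree outside the discrete set $G^{-1}(F(A))$, hence everywhere. So it is enough to construct $\varphi$ near a given $w\in W$. Take affine coordinates $(\xi,\eta)$ centered at $y=G(w)$. The fiber $F^{-1}(y)$ is finite and has at most one point on $\gamma$. By compactness, if $V_{x}$ is a neighborhood of $x$ for each $x$ in this fiber, the sets $F(V_{x})$ cover a neighborhood of $y$ in $Y$.

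Let $x$ be an interior point of the fiber. Exchanging $\xi$ and $\eta$ if necessary, we have $F=(s^{k},v(s))$ in some coordinate $s$ centered at $x$, and $F$ is injective on a small closed disc $V_{x}$. Near $y$, the set $F(V_{x})$ is the zero set of the holomorphic function $\Phi_{x}=\prod_{s^{k}=\xi}(\eta-v(s))$. If $\Phi_{x}\circ G$ vanishes near $w$, then $\varphi=(F|_{V_{x}})^{-1}\circ G$ is defined and continuous near $w$. It is holomorphic because $(s\circ\varphi)^{k}$ is, and we are done.

If this happens for no $x$, each $\Phi_{x}\circ G$ has an isolated zero at $w$. Then the fiber must contain a point $t\in\gamma$, and $G$ maps a neighborhood of $w$ into $F(V_{t})$, with $V_{t}$ as in $(\ast)$. The coordinate of $G$ corresponding to $h$ is not open at $w$, so it is constant near $w$. As $h$ is injective on $V_{t}$, $G$ is constant near $w$, a contradiction.
\end{proof}

Call \emph{branch} of $Y$ the germ of curve parametrized by an injective holomorphic map from a disc into $Y$. By the lemma, such a map lifts to a chart of $Z$. So $Z$ is the set of branches of $Y$, with their parametrizations as charts. This is what we mean by saying that $Z$ is the \emph{normalization} of $Y$.

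\begin{corollary}\label{C/model}
\textbf{1.} Let $F$ and $F'$ be plane models of surfaces $Z$ and $Z'$ with the same boundary $\gamma$. If $Y=Y'$ and $F=F'$ on $\gamma$, there is an isomorphism $\varphi:\overline{Z}\to\overline{Z'}$, equal to the identity on $\gamma$, such that $F'\circ\varphi=F$.

\textbf{2.} If $Z$ is bordered, $Y$ contains no projective algebraic curve.
\end{corollary}

\begin{proof}
1. The lemma gives lifts $\varphi:Z\to Z'$ and $\psi:Z'\to Z$, which are mutually inverse by uniqueness. Let $x_{n}\in Z$ tend to $t\in\gamma$. As $\psi$ is continuous, every cluster point $t'$ of $\varphi(x_{n})$ lies on $\gamma$. Since $F'(t')=F(t)=F'(t)$, we get $t'=t$. So $\varphi$ extends continuously by the identity of $\gamma$. Near $t$ it equals $h'^{-1}\circ h$, with $h$ and $h'$ as in $(\ast)$, so it is smooth. The same holds for $\psi$.

2. The normalization of an irreducible algebraic curve contained in $Y$ would lift to a non constant holomorphic map into $Z$. The image of this map would be open and compact, hence a component without boundary.
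\end{proof}

\section{The inverse problems}

\subsection{The data; hypotheses A and B}\label{S/data}

Let $X$ be a bordered nodal curve. For $\ell=0,1,2$, take $u_{\ell}\in C^{\infty}(\gamma)$ and an admissible family $c_{\ell}$, and set
\[
\omega_{\ell}=\partial\widetilde{u_{\ell}}^{c_{\ell}},\qquad\theta_{\ell}=\omega_{\ell}|_{\gamma}.
\]
The form $\theta_{\ell}$ combines the tangential derivative of $u_{\ell}$ with its Neumann data. We say that $(\gamma,u,\theta)$ is a \emph{DN-datum} for $X$ if the following holds.\smallskip

\noindent\textbf{A.} The ratio $(\theta_{0}:\theta_{1}:\theta_{2})$ defines a smooth embedding of $\gamma$ in $\CP$.

\noindent\textbf{B.} The map $F=(\omega_{0}:\omega_{1}:\omega_{2})$ extends this embedding continuously to $\overline{Z}$ and is injective outside a finite subset of $Z$.\smallskip

\noindent Thus $F$ is a plane model whose restriction to $\gamma$ is known. The restricted DN-data of \cite{HM12} satisfy A and B. We need neither that $F$ be an immersion nor that the $\omega_{\ell}$ have no common zero.

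\subsection{Proof for the compact case}\label{S/compact}

We prove theorem~\ref{T/compact}. Let $\delta$ be the number of points, with multiplicities, at which $F$ meets a line not containing $Y$. If $P$ is homogeneous of degree $n$, then $P\circ F$ vanishes identically or has $n\delta$ zeros. These polynomials form a space of dimension $\frac12(n+1)(n+2)$, which exceeds $n\delta+1$ for large $n$. So for some $P\neq0$, $P\circ F$ vanishes to order at least $n\delta+1$ at a given point, and hence identically.

As $Z$ is connected, $P\circ F$ vanishes on $S$ if and only if it vanishes on $Z$, and a product vanishes only if one of its factors does. So a solution $P$ of least degree is irreducible. By lemma~\ref{L/lift}, $F$ lifts to a map from $Z$ to the normalization of $\{P=0\}$. This map is not constant, so it is onto. Hence $Y=\{P=0\}$, and $Z$ is the normalization of this curve.

The condition on $P$ is linear and involves only the measurements on $S$. So $Y'=Y$, and corollary~\ref{C/model} gives an isomorphism $\varphi$ with $F'\circ\varphi=F$. On $S$, both $\varphi$ and the identity lift $F$ through $F'$, so they coincide. The equality $\varphi^{\ast}\partial U_{\ell}'=\partial U_{\ell}$ then holds on $S$, hence on $Z$.\qed\smallskip

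The genus formula follows. A generic line meets $Y$ transversally at $\deg P$ points, each coming from a single point of $Z$ at which $F$ is an immersion. So $\delta=\deg P$. If the $\partial U_{\ell}$ have no common zero, a generic linear combination of them has $\delta$ zeros and $N$ poles, so $\delta-N=2\operatorname{genus}(Z)-2$.

\subsection{Uniqueness and reconstruction for nodal curves}

\begin{theorem}[Uniqueness]\label{T/unique}
Let $X$ and $X'$ be bordered nodal curves with a common DN-datum, associated with families $c_{\ell}$ for $X$ and $c_{\ell}'$ for $X'$.

\textbf{1.} There is an isomorphism $\varphi:\overline{Z}\to\overline{Z'}$, equal to the identity on $\gamma$, such that $\varphi^{\ast}\omega_{\ell}'=\omega_{\ell}$ for $\ell=0,1,2$.

\textbf{2.} If one of the $c_{\ell}$ and one of the $c_{\ell}'$ vanish nowhere, $\varphi$ is a rough isomorphism.

\textbf{3.} If one of the $c_{\ell}$ and one of the $c_{\ell}'$ are generic, $\varphi$ is an isomorphism of nodal curves.
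\end{theorem}

\noindent\textbf{Remark.} The hypothesis of the second point is needed for both curves, and \cite[th.~8]{HM12} has to be read in this way. Indeed, identifying two uncharged points creates a node without changing the datum.\smallskip

The theorem will follow from the reconstruction, for which we first choose coordinates. Almost every line misses the real curve $F(\gamma)$. We take such a line as the line at infinity and write $F=(1:f:g)$. Only finitely many points of $Z$ are sent to this line. So after replacing $f$ by $f+\lambda g$, for any $\lambda\in\C$ outside a finite set, we have:\smallskip

\noindent\textbf{C.} The function $f$ is constant on no component of $Z$, and $(0:0:1)\notin Y$.\smallskip

\noindent In particular, the poles of $g$ are poles of $f$, and $g/f$ is holomorphic at the poles of $f$. For $\xi$ in the dense open set $\Omega=\C\setminus f(\gamma)$, put
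\[
H(\xi,\eta)=\prod_{x\in Z,\ f(x)=\xi}(\eta-g(x)),
\]
the points being counted with multiplicities. Since $f$ is open, $f^{-1}(\Omega)$ is dense in $\overline{Z}$. Hence $Y$ is the closure of $\{H=0\}$, and our task is to find $H$.

The datum provides the integrals
\[
C_{m}(\xi)=\frac{1}{2\pi i}\int_{\gamma}\frac{g^{m}\,df}{f-\xi},\qquad m\geqslant0,
\]
of which $C_{0}$ is a winding number, equal to $0$ for large $\xi$. It also provides the formal series in $1/\eta$
\[
E=\eta^{C_{0}(\xi)}\exp\Big(-\sum_{m\geqslant1}\frac{C_{m}(\xi)}{m\eta^{m}}\Big),\qquad
T_{\ell}=\sum_{m\geqslant0}\frac{\eta^{-m-1}}{2\pi i}\int_{\gamma}\frac{g^{m}\,\theta_{\ell}}{f-\xi}.
\]
Let $\cP$ be the ring of formal series $\sum_{k\leqslant n}q_{k}(\xi)\eta^{k}$ with $n\in\mathbb{Z}$ and $q_{k}\in\C[\xi]$. Such a series is \emph{monic of degree} $n$ if $q_{n}=1$, and it is then invertible in $\cP$. A series with coefficients defined on $\Omega$ is called \emph{polynomial in} $\eta$ if, for every $\xi\in\Omega$, it contains no negative power of $\eta$.

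\begin{theorem}[Reconstruction]\label{T/recon}
Let $(\gamma,u,\theta)$ be a DN-datum for $X$, written in coordinates satisfying C.

\textbf{1.} Among the monic $B\in\cP$ such that $EB$ is polynomial in $\eta$, there is exactly one of least degree, and it satisfies $EB=H$. The surface $Z$ is the normalization of the closure of $\{H=0\}$.

\textbf{2.} For each $\ell$, there are a non zero $a\in\C[\xi]$ and a series $R\in\cP$ with only negative powers of $\eta$ such that $K=(aT_{\ell}-R)H$ is polynomial in $\eta$. For any such pair,
\begin{equation}\label{F/omega}
\omega_{\ell}=\frac{K(f,g)}{a(f)\,\partial_{\eta}H(f,g)}\,df\qquad\text{on }f^{-1}(\Omega).
\end{equation}

\textbf{3.} The charges are the residues of the $\omega_{\ell}$. If some $c_{\ell}$ vanishes nowhere, $\Sigma$ is the set of poles of these three forms. If some $c_{\ell}$ is generic, the nodes are the minimal non empty subsets of $\Sigma$ over which the residues of each of the three forms add up to zero.
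\end{theorem}

\noindent\textbf{Remarks. 1.} The first point is a linear problem in finitely many unknowns. Write $E=\eta^{C_{0}}\sum_{k\geqslant0}e_{k}\eta^{-k}$ and $B=\eta^{n}\sum_{k\geqslant0}b_{k}\eta^{-k}$, with $e_{0}=b_{0}=1$. The equations are
\[
\sum_{m=0}^{k}b_{m}(\xi)\,e_{k-m}(\xi)=0\qquad\text{for }\xi\in\Omega,\ k\geqslant0,\ k>n+C_{0}(\xi).
\]
The proof shows that one may require $\deg b_{m}\leqslant m$. For large $\xi$ and $k>n$, the equations express $b_{k}$ in terms of the preceding polynomials. So the only free unknowns are the $n(n+3)/2$ coefficients of $b_{1},\dots,b_{n}$, and one takes the first $n\geqslant0$ for which the system is solvable. The second point is likewise a finite dimensional linear problem, once a bound is put on the degrees of $a$ and of the first $n$ coefficients of $R$. One raises this bound until a solution appears.

\textbf{2.} The residue formulas in the proof are those of \cite[th.~9]{HM12}, where a choice of coordinates such as C is implicit in the bound on the degree of the corrections. The linear systems above replace the nonlinear system used there.

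\begin{proof}[Proof of theorem~\ref{T/recon}]
Let $\alpha$ be $df$ or one of the $\omega_{\ell}$. At a pole of $f$, the form $\alpha/f$ has at most a simple pole, so
\[
g^{m}f^{-k-1}\alpha=(g/f)^{m}f^{m-k}\,(\alpha/f)
\]
is holomorphic there when $k>m$. Expanding $1/(f-\xi)=\sum_{k\geqslant0}\xi^{k}f^{-k-1}$, we see that the residue of $g^{m}\alpha/(f-\xi)$ at such a point is a polynomial in $\xi$ of degree at most $m$. The residue theorem therefore gives, for $\xi\in\Omega$,
\begin{equation}\label{F/res}
\sum_{f(x)\neq\infty}\Res_{x}\frac{g^{m}\alpha}{f-\xi}
=\frac{1}{2\pi i}\int_{\gamma}\frac{g^{m}\alpha}{f-\xi}+P_{m}^{\alpha}(\xi),
\end{equation}
where $P_{m}^{\alpha}$ is a polynomial of degree at most $m$.

For $\alpha=df$, this reads $\sum_{f(x)=\xi}g(x)^{m}=C_{m}(\xi)+P_{m}(\xi)$, and $P_{0}$ is the number $d$ of poles of $f$, counted with multiplicities. As $\eta-g=\eta\exp(-\sum_{m\geqslant1}g^{m}/m\eta^{m})$, we obtain
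\begin{equation}\label{F/factor}
H=EB_{\ast},\qquad B_{\ast}=\eta^{d}\exp\Big(-\sum_{m\geqslant1}\frac{P_{m}(\xi)}{m\eta^{m}}\Big).
\end{equation}
The series $B_{\ast}\in\cP$ is monic of degree $d$, and its coefficient of $\eta^{d-m}$ has degree at most $m$. Formula (\ref{F/factor}) also shows that the coefficients of $H$ are holomorphic on $\Omega$. The rest of the proof depends on the following fact.

\begin{lemma}[Division]\label{L/div}
If $Q\in\cP$ and $QH$ is polynomial in $\eta$, then $Q$ is polynomial in $\eta$.
\end{lemma}

\noindent\emph{Proof of the lemma.} Subtracting the polynomial part, we may assume that $Q=\sum_{k\geqslant1}q_{k}(\xi)\eta^{-k}$. For large $\xi$, we have $H=\sum_{j=0}^{d}h_{j}(\xi)\eta^{j}$ with $h_{d}=1$, and the hypothesis gives $\sum_{j}h_{j}q_{k+j}=0$ for all $k\geqslant1$. So the minors of order $d+1$ of the matrix $(q_{k+j})_{k\geqslant1,\,0\leqslant j\leqslant d}$ vanish for large $\xi$. Being polynomials, they vanish identically, and the columns are dependent over the field $\C(\xi)$. This means that $DQ=M$ for some $D,M\in\C(\xi)[\eta]$ with $D\neq0$.

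We may take $D$ monic and coprime to $M$. Choose $I,J\in\C(\xi)[\eta]$ with $ID+JM=1$. Then
\[
H=D\,(IH+J\,QH).
\]
So $D(\xi,\cdot)$ divides $H(\xi,\cdot)$ for all but finitely many $\xi\in\Omega$. Suppose that $D$ has positive degree in $\eta$. Then $D=0$ defines an algebraic curve without vertical component, whose points above these values of $\xi$ lie in $Y$. These points are dense in the curve, because $\Omega$ is dense and the projection to $\xi$ is open on the curve. As $Y$ is closed, it contains the whole projective curve, contrary to corollary~\ref{C/model}. Hence $D=1$ and $Q=M$. The lemma is proved.\smallskip

1. Let $B\in\cP$ be monic with $EB$ polynomial in $\eta$, and put $Q=B/B_{\ast}\in\cP$. By (\ref{F/factor}), $QH=EB$. By the lemma, $Q$ is a monic polynomial in $\eta$. Hence $B$ has degree at least $d$, with equality only for $B=B_{\ast}$. The assertion on $Z$ follows from lemma~\ref{L/lift}.

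2. Let $p$ run over the poles of $\omega_{\ell}$ at which $f$ is finite, and put $a_{\ast}=\prod_{p}(\xi-f(p))$. Let $\xi\in\Omega$ be neither a critical value of $f$ nor one of the $f(p)$. In (\ref{F/res}) with $\alpha=\omega_{\ell}$, the point $p$ contributes $g(p)^{m}\Res_{p}(\omega_{\ell})/(f(p)-\xi)$, which becomes a polynomial after multiplication by $a_{\ast}$. Multiplying (\ref{F/res}) by $a_{\ast}\eta^{-m-1}$ and summing over $m$, we get
\begin{equation}\label{F/trace}
a_{\ast}T_{\ell}-R_{\ast}=a_{\ast}(\xi)\sum_{f(x)=\xi}\frac{(\omega_{\ell}/df)(x)}{\eta-g(x)},
\end{equation}
where $R_{\ast}\in\cP$ has only negative powers of $\eta$. So $(a_{\ast}T_{\ell}-R_{\ast})H$ has no negative power of $\eta$ for these $\xi$, and by continuity for all $\xi\in\Omega$.

If $(a,R)$ is any solution, eliminating $T_{\ell}$ shows that $(a_{\ast}R-aR_{\ast})H$ is polynomial in $\eta$. By the lemma, $a_{\ast}R=aR_{\ast}$. Hence (\ref{F/trace}) holds with $(a,R)$ in place of $(a_{\ast},R_{\ast})$. If moreover $\xi\notin f(A)$, the values $g(x)$ on the fiber are distinct. Multiplying (\ref{F/trace}) by $H$ and setting $\eta=g(x)$ then gives (\ref{F/omega}) at $x$, provided $a(\xi)\neq0$. Only countably many $\xi$ have been excluded, so (\ref{F/omega}) holds on $f^{-1}(\Omega)$. This set is dense, so $\omega_{\ell}$ is known on all of $Z$.

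3. By definition, the poles of $\omega_{\ell}$ are the points of $\Sigma$ where $c_{\ell}\neq0$, and the residues are the values of $c_{\ell}$. The three families have zero sum over each node. If one of them is generic, any subset of $\Sigma$ with this property is a union of nodes.
\end{proof}

\begin{proof}[Proof of theorem~\ref{T/unique}]
Choose coordinates which satisfy C for both curves. The series $E$ and $T_{\ell}$ depend only on the datum. By theorem~\ref{T/recon}, $H=H'$, so $Y=Y'$. Corollary~\ref{C/model} gives an isomorphism $\varphi$, equal to the identity on $\gamma$, with $F'\circ\varphi=F$. Formula (\ref{F/omega}) holds on both surfaces with the same $a$, $K$ and $H$, so $\varphi^{\ast}\omega_{\ell}'=\omega_{\ell}$. Thus $\varphi$ preserves poles and residues, and the last two assertions follow from the third point of theorem~\ref{T/recon}.
\end{proof}

\noindent\textbf{Remark.} The isomorphism of theorem~\ref{T/compact} also preserves poles and residues. So it respects the nodes of compact nodal curves charged with generic families.

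\subsubsection{Proof of theorem~\ref{T/bordered}}

Take the pairs $\{a_{j}^{-},a_{j}^{+}\}$ as nodes. Theorem~\ref{T/recon} reconstructs $Z$ and $\omega_{0}$. The poles of $\omega_{0}$ are the $a_{j}^{\pm}$, and its residues $\pm c_{j}$ are $2\nu$ distinct numbers. So the pairs are recognized as the poles with opposite residues. The first point of theorem~\ref{T/unique} gives $\varphi$ with $\varphi^{\ast}\omega_{0}'=\omega_{0}$. This map sends the poles of $\omega_{0}$ bijectively to those of $\omega_{0}'$ and preserves residues, so it matches the pairs and their charges.\qed

\begin{thebibliography}{99}

\bibitem{AH} A.D. Agaltsov and G.M. Henkin, \emph{Explicit reconstruction of Riemann surface with given boundary in complex projective space}, J. Geom. Anal. \textbf{25} (2015), 2450--2473.

\bibitem{Be} M.I. Belishev, \emph{The Calderon problem for two-dimensional manifolds by the BC-method}, SIAM J. Math. Anal. \textbf{35} (2003), 172--182.

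\bibitem{DH} P. Dolbeault and G. Henkin, \emph{Cha\^{\i}nes holomorphes de bord donn\'e dans $\mathbb{CP}^{n}$}, Bull. Soc. Math. France \textbf{125} (1997), 383--445.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Gr} P.A. Griffiths, \emph{Introduction to algebraic curves}, Transl. Math. Monographs 76, Amer. Math. Soc., 1989.

\bibitem{HL75} F.R. Harvey and H.B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. \textbf{102} (1975), 223--290.

\bibitem{HL04} F.R. Harvey and H.B. Lawson, \emph{Boundaries of varieties in projective manifolds}, J. Geom. Anal. \textbf{14} (2004), 673--695.

\bibitem{HS} F.R. Harvey and B. Shiffman, \emph{A characterization of holomorphic chains}, Ann. of Math. \textbf{99} (1974), 553--587.

\bibitem{HM07} G. Henkin and V. Michel, \emph{On the explicit reconstruction of a Riemann surface from its Dirichlet-Neumann operator}, Geom. Funct. Anal. \textbf{17} (2007), 116--155.

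\bibitem{HM12} G. Henkin and V. Michel, \emph{Inverse Dirichlet-to-Neumann problem for nodal curves}, Russian Math. Surveys \textbf{67} (2012), 1069--1089; arXiv:1211.1631.

\bibitem{HM15} G. Henkin and V. Michel, \emph{Bishop-Runge approximations and inversion of a Riemann-Klein theorem}, Sb. Math. \textbf{206} (2015), 311--332.

\bibitem{LU} M. Lassas and G. Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 771--787.

\bibitem{Mi} V. Michel, \emph{The two-dimensional inverse conductivity problem}, J. Geom. Anal. \textbf{30} (2020), 2776--2842.

\bibitem{Wa1} R.A. Walker, \emph{Extended shockwave decomposability related to boundaries of holomorphic 1-chains within $\mathbb{CP}^{2}$}, Indiana Univ. Math. J. \textbf{57} (2008), 1133--1172.

\bibitem{Wa2} R.A. Walker, \emph{Boundaries of holomorphic 1-chains within holomorphic line bundles over $\mathbb{CP}^{1}$}, author's preprint.

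\bibitem{We} J. Wermer, \emph{The hull of a curve in $\mathbb{C}^{n}$}, Ann. of Math. \textbf{68} (1958), 550--561.

\end{thebibliography}
\end{document}
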